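\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\prune}{prune}

\title{Twin-width without the sequence:\\
Independent Set, Dominating Set, and Induced Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Geniet, Kim, Thomass\'e, and Watrigant solved \textsc{$k$-Independent Set}, \textsc{$k$-Clique}, \textsc{$k$-Dominating Set}, and their distance variants in time $2^{O(k)}n$ on graphs of bounded twin-width, under the hypothesis that a contraction sequence of bounded width is part of the input. No efficient way of finding such a sequence is known. We remove the hypothesis: all these problems can be solved deterministically in time $2^{O(k)}n^{O(1)}$ from the graph alone. The same bound holds with arbitrary vertex weights, and for \textsc{Induced Subgraph Isomorphism}, where the earlier dependence on $k$ was $2^{O(k\log k)}$ even with the sequence.

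The algorithms run on a chain of vertex subsets that is built by local repairs. Contraction sequences appear only in the analysis. The same chain gives, in polynomial time, a merge sequence of radius-$r$ width $2^{O(r)}$ for all $r$ at once.

Finally, we show that the dependence on $k$ is optimal. Under the Exponential Time Hypothesis, time $2^{o(k)}n^{O(1)}$ is impossible even if the sequence is given. This closes a logarithmic gap in the exponent.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph has twin-width at most $d$ if its vertices can be gathered into a single part, by merging two parts at a time, so that every part is always complete or anticomplete to all but $d$ of the other parts. The list of merges is called a $d$-sequence. Proper minor-closed classes, classes of bounded clique-width, unit interval graphs, and some cubic expanders have bounded twin-width~\cite{tww1,tww2}.

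A $d$-sequence is well suited to dynamic programming, since a merge affects few parts. This led to a fixed-parameter algorithm for first-order model checking~\cite{tww1}, and then to much faster algorithms for individual problems. Recall that \textsc{$r$-Scattered Set} asks for $k$ vertices at pairwise distance at least $r$, and \textsc{$(k,r)$-Dominating Set} for $k$ balls of radius $r$ covering the graph. We regard $r$ as a constant in both.

\begin{theorem}[Bonnet, Geniet, Kim, Thomass\'e, Watrigant~\cite{tww3}]\label{thm:old}
If an $n$-vertex graph is given with a $d$-sequence, then
\begin{itemize}
\item \textsc{$k$-Independent Set}, \textsc{$k$-Clique}, \textsc{$r$-Scattered Set}, \textsc{$k$-Dominating Set}, and \textsc{$(k,r)$-Dominating Set} take time $2^{O_d(k)}n$;
\item \textsc{Weighted $k$-Independent Set}, \textsc{Induced Subgraph Isomorphism}, and \textsc{Subgraph Isomorphism}, with patterns on $k$ vertices, take time $2^{O_d(k\log k)}n$.
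\end{itemize}
\end{theorem}

The difficulty in applying this theorem is to obtain the sequence. Recognizing twin-width at most $4$ is NP-complete~\cite{BBD}, and no polynomial-time algorithm is known that finds an $f(d)$-sequence in every graph of twin-width $d$, for any function $f$; see~\cite{GR,DMT}.

\paragraph*{Our results.}
We show that single-exponential time can be reached without the sequence. Throughout the paper, $d$ is fixed, algorithms are deterministic, and an exponent written $O(1)$ is an absolute constant.

\begin{theorem}\label{thm:main}
Given an $n$-vertex graph $G$ of twin-width at most $d$, real vertex weights, and an integer $k\geq1$, one can compute in time $2^{O_d(k)}n^{O(1)}$
\begin{enumerate}
\item[(a)] a family of $2^{O_d(k)}$ vertex sets that contains a minimum-weight induced copy of every induced subgraph of $G$ on at most $k$ vertices;
\item[(b)] a dominating set of minimum weight among those of size at most $k$, if there is one.
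\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
On graphs of twin-width at most $d$, given without a sequence, \textsc{Subgraph Isomorphism} can be solved in time $k!\,2^{O_d(k)}n^{O(1)}$, and the other seven problems of Theorem~\ref{thm:old} in time $2^{O_d(k)}n^{O(1)}$.
\end{corollary}

Since $xy\leq x^2+y^2$, the last bound can also be written $2^{O_d(k)}+n^{O(1)}$. Thus we get every running time that Theorem~\ref{thm:old} would give if twin-width could be approximated in polynomial time. For \textsc{Weighted $k$-Independent Set} and \textsc{Induced Subgraph Isomorphism} we get more, as the factor $\log k$ disappears from the exponent. If a sequence is available, this improvement keeps the linear dependence on $n$ (Theorem~\ref{thm:linear}).

Time $2^{o(k/\log k)}n^{O(1)}$ was ruled out in~\cite{tww3} under the Exponential Time Hypothesis (ETH). We raise this lower bound to match Theorem~\ref{thm:main}.

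\begin{theorem}\label{thm:lower}
Assume the ETH. For every $c$ there is $\varepsilon>0$ such that neither \textsc{$k$-Independent Set} nor \textsc{$k$-Dominating Set} can be solved in time $O(2^{\varepsilon k}n^c)$ on graphs given with a $35$-sequence.
\end{theorem}

We do not compute a contraction sequence of bounded width, and that problem stays open. We do obtain the weaker kind of witness introduced by Dreier and Toru\'nczyk~\cite{DT}.

\begin{theorem}\label{thm:merge}
Given an $n$-vertex graph of twin-width at most $d$, one can compute in time $O_d(n^{O(1)})$ a merge sequence whose radius-$r$ width is $2^{O_d(r)}$ for every $r\geq1$.
\end{theorem}

Let us outline the method. A vertex set $S$ splits the graph into classes, according to the neighborhoods in $S$. Between two classes, a pair of vertices is \emph{odd} if it disagrees with the three other entries of some $2\times2$ submatrix of the adjacency matrix. Odd pairs take over the role of red edges. We look for a decreasing chain of sets $S_i$ such that the walks of length $j$ that leave a vertex along odd pairs have only $2^{O(j)}$ descriptions in terms of the classes two levels below.

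When a vertex violates this condition, we add a constant number of vertices to the chain. This may create violations at other levels, so the main point is to bound the number of repairs. We compare the classes with a partition of bounded red degree, which is chosen after the run and is unknown to the algorithm. Each repair separates two of its parts that used to meet a common class. We show that the number of such events is linear in the number of parts.

The dynamic programming also needs a new ingredient. Two partial solutions with the same description may lie in different places of the graph of odd pairs, and then one cannot simply replace the other. We therefore keep a small representative family for each description.

\paragraph*{Related work.}
The closest results are very recent. Dreier, M\"ahlmann, Pilipczuk, and Toru\'nczyk~\cite{DMPT} compute, for each fixed $r$, merge sequences of radius-$r$ width $n^{o(1)}$ in every monadically dependent class. From these, Dreier, M\"ahlmann, and Toru\'nczyk~\cite{DMT} derive fixed-parameter first-order model checking on all such classes. In particular, the unweighted problems above were already known to be solvable in time $f(d,k)n^{O(1)}$ without a sequence, for some function $f$. Those results are far more general than ours, but to our knowledge no single-exponential bound was known. The construction in~\cite{DMPT} accumulates width over $\log n$ rounds, and the computation of decompositions of constant width is listed as open in~\cite{DMT}. Drabik et al.~\cite{Variants} obtain merge sequences of constant width in time $2^nn^{O(1)}$. Theorem~\ref{thm:merge} achieves polynomial time for inputs of bounded twin-width.

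Several of our tools have precedents. Chains of partitions by neighborhoods in nested sets are used in~\cite{Variants,DMPT}. Odd pairs and Lemma~\ref{lem:default} are a variation on the metric conversion lemmas for flips~\cite{Sep,Variants}. Partitions like that of Lemma~\ref{lem:clusters} are closely related to the sparse quotients and neighborhood covers of~\cite{Variants}; what we add is their computation from the graph alone. Lemma~\ref{lem:balanced} follows the argument used in~\cite{tww3} to approximate dominating sets. Dynamic programming over connected sets is the scheme of~\cite{tww3}, extended to partial domination in~\cite{BMR}. Our lower bound uses paths of co-matchings, as do Bonnet, Dumas, and Duron~\cite{BDD} for low-radius merge-width.

\paragraph*{Organization of the paper.}
Section~\ref{sec:prelim} fixes the definitions and the results that we quote. Section~\ref{sec:chain} builds the chain and proves Theorem~\ref{thm:merge}. Section~\ref{sec:dp} proves Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:open} lists what remains open.

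\section{Preliminaries}\label{sec:prelim}

We write $[i,j]=\{i,\dots,j\}$ and $[j]=[1,j]$. Until the end of Section~\ref{sec:dp}, $G=(V,E)$ is a graph of twin-width at most $d$ with $n\geq2$ vertices. Weights are only added and compared, at unit cost. The graph $G^{\leq r}$ joins distinct vertices at distance at most $r$ in $G$.

We work with closed neighborhoods. Set $A(u,x)=1$ if $x\in N[u]$, and $A(u,x)=0$ otherwise. The matrix $A$ is symmetric. We write $\Delta(u,u')$ for the symmetric difference of $N[u]$ and $N[u']$.

\subsection{Partitions and twin-width}

Two parts $P,P'$ of a partition of $V$ are \emph{near} if $P=P'$ or $A$ is not constant on $P\times P'$. Two vertices are near if their parts are. A \emph{$D$-partition} is one in which every part is near at most $D$ parts. We often use the following immediate fact:
\begin{equation}\label{eq:near}
\text{if $u,u'\in P$, then $\Delta(u,u')$ lies in the union of the parts near $P$.}
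\end{equation}
A \emph{$d$-sequence} is a sequence of $(d+1)$-partitions that leads from the partition into singletons to $\{V\}$ by merging two parts at each step. The \emph{twin-width} is the least $d$ for which a $d$-sequence exists. We quote three results on it. The first is the existence of versatile trees of contractions, phrased with partitions.

\begin{theorem}[\cite{tww2}; see also {\cite[Section 7.1]{tww3}}]\label{thm:versatile}
There are positive integers $D,s$, depending only on $d$, and a family of $D$-partitions of $V$ containing the partition into singletons, with the following property. Every member $\Pi\neq\{V\}$ has at least $|\Pi|/s$ disjoint pairs of parts such that merging any one of these pairs gives a member of the family.
\end{theorem}

\begin{theorem}[\cite{tww1}]\label{thm:fo}
Let $S\subseteq V$, and let $\Gamma$ be a graph on $V$ whose edges are defined in $(G,S)$ by a first-order formula $\varphi(x,y)$. The twin-width of $\Gamma$ is bounded in terms of $d$ and $\varphi$.
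\end{theorem}

\begin{theorem}[\cite{tww2,tww4}]\label{thm:small}
Order $V$ so that all parts of some $d$-sequence are intervals. Up to order-preserving isomorphism, $G$ has $2^{O_d(j)}$ induced subgraphs on at most $j$ vertices.
\end{theorem}

Such an order is given by the leaves of the tree of merges. The letters $D$ and $s$ keep the meaning of Theorem~\ref{thm:versatile} from now on. For $T\subseteq V$ and an integer $\lambda\geq1$, a $D$-partition is \emph{$(T,\lambda)$-balanced} if each part has at most $2\lambda$ vertices of $T$.

\begin{lemma}\label{lem:balanced}
There is a $(T,\lambda)$-balanced partition with at most $1+s|T|/\lambda$ parts.
\end{lemma}
\begin{proof}
Start from the singletons. As long as it is possible within the family of Theorem~\ref{thm:versatile}, merge two parts that each have at most $\lambda$ vertices of $T$. The final partition $\Pi$ is balanced. If $\Pi\neq\{V\}$, each of the at least $|\Pi|/s$ disjoint pairs has a part with more than $\lambda$ vertices of $T$. Hence $\lambda|\Pi|/s\leq|T|$.
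\end{proof}

\subsection{Classes, labels, and odd pairs}

For $S\subseteq V$, write $u\equiv_S u'$ if $N[u]\cap S=N[u']\cap S$. The equivalence classes are the \emph{$S$-classes}. The \emph{$S$-label} of $u$ consists of its $S$-class and, for every $S$-class $Q$, the set $\{A(u,x):x\in Q\}\subseteq\{0,1\}$.

\begin{lemma}\label{lem:labels}
The vertices of one part of a $(T,\lambda)$-balanced partition lie in at most $2^{2\lambda D}$ $T$-classes and have $O_{d,\lambda}(1)$ $T$-labels. In the whole graph there are at most $4^D(1+s|T|)$ $T$-classes and $O_d(1+|T|)$ $T$-labels.
\end{lemma}
\begin{proof}
By~\eqref{eq:near}, the vertices of a part $P$ agree on all but at most $2\lambda D$ vertices of $T$. This bounds the number of classes. Their labels can further differ only on classes that meet a part near $P$, and there are at most $D2^{2\lambda D}$ of those. For the second sentence, apply Lemma~\ref{lem:balanced} with $\lambda=1$.
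\end{proof}

The bound on the total number of classes is the known linear neighborhood complexity~\cite{Kernels}.

A pair $ux$ is \emph{$S$-odd} if there are \emph{witnesses} $u'\equiv_S u$ and $x'\equiv_S x$ such that
\[
A(u,x)\neq A(u',x)=A(u,x')=A(u',x').
\]
This relation is symmetric. We allow $u=x$, so the $S$-odd pairs form a graph $O_S$ on $V$ that may have loops. If $S\subseteq T$, then $O_T\subseteq O_S$. The graph $O_V$ has no edges. Outside the odd pairs, adjacency depends only on slightly finer classes.

\begin{lemma}\label{lem:default}
Let $S\subseteq T$, where $T$ meets every $S$-class. If $u\equiv_T u'$, $x\equiv_T x'$, and neither $ux$ nor $u'x'$ is $S$-odd, then $A(u,x)=A(u',x')$.
\end{lemma}
\begin{proof}
Suppose that $A(u,x)=0$ and $A(u',x')=1$. If $A(u,x')=A(u',x)$, one of the two pairs is odd. So, after possibly exchanging $(u,u')$ with $(x,x')$, we have $A(u,x')=0$ and $A(u',x)=1$. Take $q\in T$ with $q\equiv_S x$. Then $A(u,q)=A(u',q)$. If this value is $1$, then $ux$ is odd with witnesses $u',q$. If it is $0$, then $u'x'$ is odd with witnesses $u,q$.
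\end{proof}

\subsection{Nets and representative sets}

\begin{theorem}[\cite{HW,Mat}]\label{thm:net}
Given $\eta>0$ and a system of $m$ subsets of a finite set $\Omega$, of VC-dimension at most $\delta$, one can compute in time $O_{\delta,\eta}((m|\Omega|)^{O(1)})$ a set of $O_{\delta,\eta}(1)$ elements that meets every member of size more than $\eta|\Omega|$.
\end{theorem}

The next lemma goes back to Lov\'asz~\cite{Lov}; its algorithmic use is developed in~\cite{Marx,FLPS}. We recall the proof.

\begin{lemma}\label{lem:rep}
Given a list of $m$ subsets of $[n]$ of size at most $p$, one can select at most $2^{p+q}$ entries in time $2^{O(p+q)}(mn)^{O(1)}$ so that the following holds. For every $J\subseteq[n]$ with $|J|\leq q$, the first entry disjoint from $J$, if there is one, is selected.
\end{lemma}
\begin{proof}
Over a prime field of size between $n$ and $2n$, assign to $e\in[n]$ the vector $(1,e,\dots,e^{p+q-1})$. Let $\hat C$ be the exterior product of the vectors of a set $C$. It lies in a space of dimension $2^{p+q}$. Select an entry $C$ if $\hat C$ is not in the span of the products of the earlier entries. Since $\hat C\wedge\hat J\neq0$ exactly when $C\cap J=\emptyset$, the first entry disjoint from $J$ is selected.
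\end{proof}

\section{A computable substitute for contraction sequences}\label{sec:chain}

Let $S\subseteq T\subseteq V$. The \emph{word} of a walk $v_0\dots v_j$ in $O_S$ is the sequence of the $T$-labels of $v_0,\dots,v_j$. Let $W_j^{S,T}(U)$ be the set of words of the walks with $j$ edges that start in $U$, where $U$ is a vertex or a vertex set.

\begin{theorem}\label{thm:chain}
There is an integer $K=K(d)\geq2$ such that, given $G$ and $\ell\geq1$, one can compute in time $O_d((K^\ell n)^{O(1)})$ sets
\[
V=S_0=S_1\supseteq S_2\supseteq\dots\supseteq S_L,\qquad 2\leq L=O(\log n),
\]
with the following properties.
\begin{enumerate}
\item[(C1)] $S_i$ meets every $S_{i+1}$-class, for all $i\in[0,L-1]$.
\item[(C2)] $|W_j^{S_{i+2},S_i}(v)|\leq K^j$, for all $i\in[0,L-2]$, $v\in V$, and $j\in[0,\ell]$.
\item[(C3)] $|S_{L-2}|=O_d(1)$.
\end{enumerate}
\end{theorem}

We call such a sequence of sets an \emph{$\ell$-chain}, and then abbreviate $O_{S_i}$ to $O_i$. We first define a measure of progress, then show how to make progress from a violation of (C2), and finally treat all levels together.

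\subsection{Links between parts}

Fix a $D$-partition $\Pi$. An \emph{$S$-link} is a pair of distinct parts that meet a common $S$-class. Enlarging $S$ cannot create links. We say that an enlargement \emph{cuts} $\Pi$ if it destroys at least one. There may be quadratically many links, but there are only linearly many cuts.

\begin{lemma}\label{lem:links}
Among any successive enlargements of a set $S$, at most $(D^2+2^{D+1})|\Pi|$ cut $\Pi$.
\end{lemma}
\begin{proof}
At most $D^2|\Pi|$ pairs of parts have a common near part, and each of these ceases to be a link at most once. For the other pairs we use a potential.

A \emph{pattern} is a pair $(P,f)$, where $P\in\Pi$ and $f\colon V\to\{0,1\}$ is constant on every part and agrees with the rows $A(u,\cdot)$, $u\in P$, on the parts not near $P$. There are at most $2^D|\Pi|$ patterns. Call $(P,f)$ \emph{alive} if $f$ agrees on $S$ with $A(u,\cdot)$ for some $u\in P$, and \emph{dead} otherwise. The potential is the number of dead patterns plus the number of distinct restrictions $f|_S$ over all patterns. Neither term decreases when $S$ grows, and their sum is at most $2^{D+1}|\Pi|$.

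Suppose that passing from $S$ to $S'$ destroys a link $PP'$, where no part is near both $P$ and $P'$. Take $u\in P$ and $u'\in P'$ with $u\equiv_S u'$. Let $f$ equal $A(u',\cdot)$ on the parts near $P$, and $A(u,\cdot)$ elsewhere. The parts near $P$ are not near $P'$, so $(P,f)$ is a pattern. Define $(P',f')$ symmetrically. With respect to $S$, both patterns are alive and $f|_S=f'|_S$. If all this remained true for $S'$, then $PP'$ would be an $S'$-link. So a pattern dies or two equal restrictions become different, and the potential increases.
\end{proof}

\subsection{Cutting an unknown partition}

Set $\eta=1/(200D^3)$. A nonempty indexed family $(x_\omega)_{\omega\in\Omega}$ of vertices, possibly with repetitions, is \emph{spread} in a partition if no part contains $x_\omega$ for more than $\eta|\Omega|$ indices $\omega$. Note that the partition is not an input in the next lemma.

\begin{lemma}\label{lem:cut}
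There is an integer $z=z(d)$ with the following property. Given $S\subseteq V$, a vertex $v$, and a nonempty family $(x_\omega)_{\omega\in\Omega}$ of neighbors of $v$ in $O_S$, one can compute in time $O_d((n|\Omega|)^{O(1)})$ a set $Z$ of at most $z$ vertices whose addition to $S$ cuts every $D$-partition in which the family is spread.
\end{lemma}
\begin{proof}
For each $\omega$, put $b_\omega=A(v,x_\omega)$ and find witnesses $u_\omega\equiv_S v$ and $y_\omega\equiv_S x_\omega$, so that
\[
A(u_\omega,x_\omega)=A(v,y_\omega)=A(u_\omega,y_\omega)=1-b_\omega.
\]
Let $\mu$ and $\nu$ be the distributions of $x_\omega$ and $u_\omega$ for a uniform $\omega\in\Omega$. By Lemma~\ref{lem:labels}, the sets $\Delta(a,a')$ have $O_d(m^2)$ traces on any $m$ vertices. So their preimages under $\omega\mapsto x_\omega$ have VC-dimension $O_d(1)$, and likewise under $\omega\mapsto u_\omega$. Two applications of Theorem~\ref{thm:net} give a set $Z$ of size $O_d(1)$, to which we add $v$, such that
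\begin{equation}\label{eq:net}
a\equiv_Z a'\quad\Longrightarrow\quad \mu(\Delta(a,a'))\leq\eta\ \text{ and }\ \nu(\Delta(a,a'))\leq\eta.
\end{equation}
Let $\Pi$ be a $D$-partition in which the family is spread, and suppose that adding $Z$ destroys no link. We make three observations.

\smallskip
\emph{(i) If $\pi\in\{\mu,\nu\}$ gives mass at most $\varepsilon$ to each part, then $\pi(\Delta(a,a'))\leq\eta+2D\varepsilon$ whenever $a\equiv_S a'$.}
The parts of $a$ and $a'$ are equal or still linked. So they contain vertices $\tilde a$ and $\tilde a'$, respectively, with $\tilde a\equiv_Z\tilde a'$. Now $\Delta(a,a')\subseteq\Delta(a,\tilde a)\cup\Delta(\tilde a,\tilde a')\cup\Delta(\tilde a',a')$, and we apply \eqref{eq:near} and~\eqref{eq:net}. In particular $\mu(\Delta(a,a'))\leq3D\eta$.

\smallskip
\emph{(ii) Every part $P$ has $\nu(P)\leq4D\eta$.}
We may assume that $P$ contains a vertex $a\equiv_S v$. If $u_\omega\in P$, then $x_\omega\in\Delta(v,u_\omega)\subseteq\Delta(v,a)\cup\Delta(a,u_\omega)$. So $x_\omega$ lies in $\Delta(v,a)$ or in a part near $P$, which has probability at most $3D\eta+D\eta$. By (i), it follows that $\nu(\Delta(a,a'))\leq9D^2\eta$ whenever $a\equiv_S a'$.

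\smallskip
\emph{(iii) For every $\omega$, one of $x_\omega,y_\omega$ is near $v$.}
Otherwise $A(v,\cdot)$ is constant on each of their two parts, with different values. These parts form an $S$-link, which $v\in Z$ destroys.

\smallskip
By (iii), $y_\omega$ is near $v$ with probability at least $1-D\eta\geq1/2$. In that event, there are at most $2D$ possibilities for the pair formed by $b_\omega$ and the part of $y_\omega$. Draw $\omega$ and $\omega'$ independently. By the Cauchy--Schwarz inequality, with probability at least $1/(8D)$ we have $b_\omega=b_{\omega'}$ and the vertices $y_\omega,y_{\omega'}$ share a part. By independence, (i), and (ii), the events
\[
x_\omega\in\Delta(v,u_{\omega'}),\qquad
u_{\omega'}\in\Delta(x_\omega,y_\omega),\qquad
u_{\omega'}\text{ is near }y_\omega
\]
have probabilities at most $3D\eta$, $9D^2\eta$, and $4D^2\eta$. The sum is at most $16D^2\eta<1/(8D)$. Hence there are $\omega,\omega'$ with $b_\omega=b_{\omega'}$, with $y_\omega,y_{\omega'}$ in the same part, and for which the three events fail. Using these failures in order, we get
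\[
b_\omega=A(v,x_\omega)=A(u_{\omega'},x_\omega)=A(u_{\omega'},y_\omega)=A(u_{\omega'},y_{\omega'})=1-b_{\omega'},
\]
a contradiction.
\end{proof}

A shortest violation of (C2) provides a spread family.

\begin{lemma}\label{lem:spread}
For every $\lambda$ there is an integer $K=K(d,\lambda)\geq2$ with the following property. Let $S\subseteq T$, write $W_j=W_j^{S,T}$, and let $j$ be the least integer such that $|W_j(v)|>K^j$ for some vertex $v$. For each $\omega\in W_j(v)$, let $x_\omega$ be the second vertex of a walk from $v$ with word $\omega$. Then $(x_\omega)$ is spread in every $(T,\lambda)$-balanced partition.
\end{lemma}
\begin{proof}
Note that $j\geq1$. Fix a balanced partition and a part $P$. Let $B$ be the union of the at most $D^3$ parts reached from $P$ in three steps of the nearness relation. We first show that the vertices of $P$ have few distinct neighborhoods in $O_S$ outside $B$.

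In the following, $a\in\{0,1\}$, $Q$ is an $S$-class, $R$ is a part near $P$, and $R'$ is a part near $R$. The \emph{profile} of $u\in P$ consists of
\begin{itemize}
\item the $T$-label of $u$, which determines its $S$-class;
\item all $(a,Q,R)$ such that $A(u,y)=a$ for some $y\in Q\cap R$;
\item all $(a,Q,R,R')$ such that $A(u,y)=A(u',y)=a$ for some $y\in Q\cap R$ and some $u'\in R'$ with $u'\equiv_S u$.
\end{itemize}
By Lemma~\ref{lem:labels}, the number of profiles in $P$ is at most an integer $\sigma=\sigma(d,\lambda)$.

Let $u_1,u_2\in P$ have the same profile, let $x\notin B$, and let $u_1x$ be odd with witnesses $u',y$. Put $a=1-A(u_1,x)=1-A(u_2,x)$. Let $Q$ be the $S$-class of $x$, and let $R,R'$ be the parts of $y,u'$. We claim that $u_2x$ is odd.
\begin{itemize}
\item If $R$ is not near $P$, then $A(u_2,y)=a$, and $u',y$ are witnesses.
\item If $R$ is near $P$ and $R'$ is not near $R$, the triple $(a,Q,R)$ gives $\tilde y\in Q\cap R$ with $A(u_2,\tilde y)=a$. As $A(u',\tilde y)=A(u',y)=a$, the vertices $u',\tilde y$ are witnesses.
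\item Otherwise the tuple $(a,Q,R,R')$ gives $\tilde y\in Q$ and $\tilde u\in R'$ with $\tilde u\equiv_S u_2$ and $A(u_2,\tilde y)=A(\tilde u,\tilde y)=a$. The part of $x$ is not near $R'$, so $A(\tilde u,x)=A(u',x)=a$. Thus $\tilde u,\tilde y$ are witnesses.
\end{itemize}

Set $K=2\sigma/\eta=400\sigma D^3$, and let $g_h$ be the maximum of $|W_h(P)|$ over all parts $P$. Then $g_0\leq\sigma$. Consider a walk from $P$ with $h$ edges, where $1\leq h<j$. If its second vertex is outside $B$, we can replace its first vertex by a fixed vertex of the same profile without changing the word. Such walks therefore have at most $\sigma K^h$ words. The remaining walks have at most $\sigma D^3g_{h-1}$ words. So $g_h\leq\sigma K^h+\sigma D^3g_{h-1}$, and by induction $g_h\leq2\sigma K^h$ for all $h<j$.

All words of $W_j(v)$ have the same first letter. Hence the number of $\omega$ with $x_\omega$ in a given part is at most $g_{j-1}\leq\eta K^j<\eta|W_j(v)|$.
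\end{proof}

\subsection{Building the chain}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
We choose the constants in the following order:
\[
\alpha=1+s\bigl(4^D+z(D^2+2^{D+1})\bigr),\qquad
\beta=4\alpha,\qquad \lambda=\beta^3,\qquad K=K(d,\lambda).
\]
It is essential here that $z$ does not depend on $\lambda$. Let $L\geq2$ be least with $\beta^L\geq n$.

Start with $S_0=S_1=V$ and $S_2=\dots=S_L=\emptyset$. To \emph{insert} a vertex \emph{at level $i$} is to add it to all of $S_0,\dots,S_i$. Apply the following rules, in any order, for as long as possible.
\begin{enumerate}
\item[(R1)] If some $S_{i+1}$-class misses $S_i$, where $i\in[2,L-1]$, insert one of its vertices at level $i$.
\item[(R2)] If $|W_j^{S_i,S_{i-2}}(v)|>K^j$ for some $i\in[2,L]$, $j\leq\ell$, and $v$, choose $j$ least for this $i$, together with such a $v$. Form the family of Lemma~\ref{lem:spread}, compute $Z$ by Lemma~\ref{lem:cut} with $S=S_i$, and insert the vertices of $Z$ at level $i$.
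\end{enumerate}

\textbf{Running time.}
Every application strictly enlarges $S_i$. For (R2), this is because an $(S_{i-2},\lambda)$-balanced partition exists and is cut. So there are at most $nL$ applications. Classes, labels, and odd pairs are computed by brute force. We compute the sets $W_j(v)$, with one walk per word, for increasing $j$: prefix the label of $v$ to the words of $W_{j-1}(x)$, for all neighbors $x$ of $v$. We stop at the first violation or at $j=\ell$. Each set then has at most $nK^\ell$ words, and the claimed time follows.

\medskip
\textbf{Correctness.}
Properties (C1) and (C2) hold when no rule applies. It remains to prove (C3). Let $n_i$ be the final size of $S_i$, and put $n_{L+1}=0$. Fix $i\in[2,L]$.

The vertices inserted at level $i$ by (R1) lie in distinct final $S_{i+1}$-classes. Indeed, each is inequivalent to the earlier ones when it is inserted, and classes only get finer. By Lemma~\ref{lem:labels}, there are at most $4^D(1+sn_{i+1})$ of them.

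Apply Lemma~\ref{lem:balanced} to the \emph{final} set $S_{i-2}$. The resulting partition $\Pi$ has at most $1+sn_{i-2}/\lambda$ parts. As $S_{i-2}$ only grows, $\Pi$ was $(S_{i-2},\lambda)$-balanced during the whole run. By Lemmas~\ref{lem:cut} and~\ref{lem:spread}, every application of (R2) at level $i$ was an enlargement of $S_i$ that cut $\Pi$. By Lemma~\ref{lem:links}, these applications inserted at most $z(D^2+2^{D+1})|\Pi|$ vertices in total.

The other vertices of $S_i$ were inserted at higher levels, so there are at most $n_{i+1}$ of them. Altogether,
\begin{equation}\label{eq:rec}
n_i\leq\alpha\,(1+n_{i+1}+n_{i-2}/\lambda)\qquad\text{for all }i\in[2,L].
\end{equation}
Put $t_i=\beta^{L+1-i}$ and $\theta=\max_{i\in[0,L]}n_i/t_i$. Suppose that $\theta>1$. Since $n\leq t_1\leq t_0$, the maximum is attained at some $i\geq2$. We have $\alpha\leq t_i/4$ and $\alpha t_{i+1}=\alpha t_{i-2}/\lambda=t_i/4$. So \eqref{eq:rec} gives $\theta t_i\leq\frac34\theta t_i$, which is impossible. Thus $n_i\leq t_i$ for all $i$, and $n_{L-2}\leq\beta^3$.
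\end{proof}

A \emph{merge sequence}~\cite{DT} is a sequence $(\mathcal P_t,R_t)$, where the $\mathcal P_t$ are increasingly coarse partitions going from the singletons to $\{V\}$, and the $R_t$ are increasing sets of pairs of distinct vertices. Between any two parts of $\mathcal P_t$, possibly equal, the pairs outside $R_t$ must be all edges or all non-edges. The \emph{radius-$r$ width} is the largest number of parts of $\mathcal P_t$ met by a ball of radius $r$ in $(V,R_{t+1})$, over all $t$.

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
Compute an $\ell$-chain for $\ell=\lceil\log_K n\rceil$, in time $O_d(n^{O(1)})$. Start with the singletons and no pairs. For $i=0,\dots,L-1$, continue with the $S_i$-classes and the non-loop edges of $O_{i+1}$. End with $\{V\}$ and all pairs. This is a merge sequence by (C1) and Lemma~\ref{lem:default}.

The first step has width $1$, as $O_1$ has no edges. The last has width $O_d(1)$ by (C3). In between, a ball of radius $r$ in $O_{i+2}$ meets at most $2K^r$ $S_i$-classes. This follows from (C2) if $r\leq\ell$, and from $K^r\geq n$ otherwise.
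\end{proof}

\section{Single-exponential algorithms}\label{sec:dp}

\subsection{Clusters of small diameter}

To use Lemma~\ref{lem:rep}, we need to express that two vertex sets are far apart as the disjointness of two small sets. The following partition allows this. Distances in its statement and proof are taken in $G$.

\begin{lemma}\label{lem:clusters}
In time $O_d(n^{O(1)})$ one can partition $V$ into \emph{clusters} so that two vertices of the same cluster are at distance at most $6$, and every set $N[y]$ meets $O_d(1)$ clusters.
\end{lemma}
\begin{proof}
Compute a $1$-chain. Call a set \emph{narrow} if its vertices are at pairwise distance at most $4$. All $S_0$-classes are narrow. The \emph{rank} of a vertex is the largest $i\leq L-2$ for which its $S_i$-class is narrow, and this class is its \emph{core}. The cores partition $V$, and the vertices of a core have the same rank. Sort the cores by decreasing rank, breaking ties arbitrarily. Assign each vertex $v$ to the first core that meets $N[v]$. A cluster is the set of vertices assigned to one core. The distance bound follows.

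Let $y$ have rank $i$. Every $v\in N[y]$ is assigned to a core of rank at least $i$. These cores are unions of $S_i$-classes, and the $S_i$-label of $v$ tells which $S_i$-classes meet $N[v]$. So it suffices to show that the vertices of $N[y]$ have $O_d(1)$ $S_i$-labels.

For $i=L-2$, this follows from (C3) and Lemma~\ref{lem:labels}. Otherwise the $S_{i+1}$-class of $y$ is not narrow, so it contains a vertex $y'$ at distance more than $2$ from $y$. Every $v\in N[y]$ satisfies $A(y,v)\neq A(y',v)$. By Lemma~\ref{lem:default} applied to $S_{i+2}\subseteq S_{i+1}$, one of $yv$ and $y'v$ is an edge of $O_{i+2}$. By (C2), these vertices $v$ have at most $2K$ $S_i$-labels.
\end{proof}

\subsection{Pruning partial solutions}

Fix a $28k$-chain. For $i\in[0,L-2]$, let $\dist_i$ be the distance in $O_{i+1}$, the distance to the empty set being infinite. By (C1) and Lemma~\ref{lem:default},
\begin{equation}\label{eq:swap}
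x\equiv_{S_i}x'\ \text{ and }\ \dist_i(y,\{x,x'\})\geq2
\quad\Longrightarrow\quad A(x,y)=A(x',y).
\end{equation}

Identify $V$ with $[n]$. Let $\prec$ order the vertex sets $X$ by weight, with ties broken by $\sum_{x\in X}2^x$. This order is total, and $X'\prec X$ implies $X'\cup Y\prec X\cup Y$ when $Y$ is disjoint from $X\cup X'$. A set $X^*$ of size at most $k$ is a \emph{target} if it is
\begin{enumerate}
\item[(a)] the $\prec$-least set that induces a graph isomorphic to $G[X^*]$, or
\item[(b)] the $\prec$-least dominating set of size at most $k$.
\end{enumerate}
An \emph{$i$-piece} of $X^*$ is a subset $X\subseteq X^*$ with $\dist_i(X,X^*\setminus X)>14$. For a set $\Sigma$ of $S_i$-labels, a \emph{$\Sigma$-set} is a set of at most $k$ vertices whose $S_i$-labels all belong to $\Sigma$.

\begin{lemma}\label{lem:prune}
Let $i\in[0,L-2]$, let $\Sigma$ be a set of $O_d(k)$ $S_i$-labels, and let $\mathcal X$ be a family of $\Sigma$-sets. In time $2^{O_d(k)}(n+|\mathcal X|)^{O(1)}$ one can compute a subfamily $\prune_{i,\Sigma}(\mathcal X)$ of size $2^{O_d(k)}$ that keeps every member of $\mathcal X$ which is an $i$-piece of a target.
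\end{lemma}
\begin{proof}
Classes and labels refer to $S_i$. We first build $2^{O_d(k)}$ lists of members of $\mathcal X$ with the following property.
\begin{quote}
$(\star)$ If $X\in\mathcal X$ is an $i$-piece of a target $X^*$, and $Y=X^*\setminus X$, then in some list $X$ is the first entry $X'$ with $\dist_i(X',Y)>2$.
\end{quote}

\textbf{Lists for induced subgraphs.}
Put $X$ and $X'$ in the same list if some isomorphism from $G[X]$ to $G[X']$ keeps each vertex in its class. This can be tested in time $2^{O(k)}$~\cite{BL}. Sort each list by $\prec$.

To count these lists, choose a set $Z\subseteq S_i$ of at most $|\Sigma|$ vertices on which the classes occurring in $\Sigma$ have distinct neighborhoods. It is obtained by repeatedly adding a vertex that separates two classes not yet separated. Order $V$ as in Theorem~\ref{thm:small}, and associate with $X$ the ordered graph $G[X\cup Z]$ in which $X$ and $Z$ are marked. There are $2^{O_d(k)}$ such objects up to isomorphism. An isomorphism between two of them fixes $Z$ pointwise, so it keeps each vertex of $X$ in its class. Hence there are $2^{O_d(k)}$ lists. The order on $V$ is used only for this count.

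Let $X^*$ be a target of kind (a), and let $X'$ be the first entry in the list of $X$ with $\dist_i(X',Y)>2$. It exists, since $X$ qualifies. By~\eqref{eq:swap}, the isomorphism from $G[X]$ to $G[X']$ extends by the identity on $Y$ to one from $G[X^*]$ to $G[X'\cup Y]$. As $X'\preceq X$, minimality forces $X'=X$.

\medskip
\textbf{Lists for domination.}
Call a class \emph{mixed} if some label of $\Sigma$ records both values $0$ and $1$ on it. Let $u$ be a vertex with that label. By Lemma~\ref{lem:default}, the class contains a neighbor of $u$ in $O_{i+1}\subseteq O_{i+2}$. So by (C2) there are at most $K|\Sigma|$ mixed classes.

Make one list for each multiset of at most $k$ labels of $\Sigma$ and each union $M$ of mixed classes. It contains the members $X$ of $\mathcal X$ with this multiset of labels, sorted by decreasing $|N[X]\cap M|$ and then by $\prec$. There are at most $2^{k+|\Sigma|}2^{K|\Sigma|}$ such lists.

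Let $X^*$ be the target of kind (b), and put $B=\{y:\dist_i(y,Y)\leq1\}$. By~\eqref{eq:swap}, for each class $Q$, the set $Q\setminus B$ is either contained in $N[Y]$ or disjoint from it. Let $M$ be the union of the mixed classes $Q$ for which $Q\setminus B$ is disjoint from $N[Y]$. As $X\cup Y$ is dominating, $M\setminus B\subseteq N[X]$.

In the list for $M$ that contains $X$, let $X'$ be the first entry with $\dist_i(X',Y)>2$. By~\eqref{eq:swap}, $N[X']\cap B=N[X]\cap B$. Therefore $N[X']\cap M\subseteq N[X]\cap M$. Since $X'$ does not come after $X$, these two sets are equal and $X'\preceq X$. The sets $N[X]$ and $N[X']$ now agree on $B$ and on $M$. They also agree on all classes that are not mixed, because $X$ and $X'$ have the same labels. Every other vertex is in $N[Y]$. So $X'\cup Y$ is a dominating set of size $|X^*|$, and minimality forces $X'=X$. This proves $(\star)$.

\medskip
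\textbf{Shortening the lists.}
The graph $\Gamma=O_{i+1}^{\leq2}$ is defined in $(G,S_{i+1})$ by a fixed first-order formula. By Theorem~\ref{thm:fo} it has twin-width $O_d(1)$, so we may apply Lemma~\ref{lem:clusters} to it. For $X'\in\mathcal X$, let $C(X')$ be the set of the $O_d(k)$ clusters that meet $N_\Gamma[X']$. In each list, apply Lemma~\ref{lem:rep} to the sets $C(X')$ with $q=k$. Output all selected entries. The size and time bounds follow.

Let $X$, $Y$, and a list be as in $(\star)$, and let $J$ be the set of the at most $k$ clusters meeting $Y$. A cluster in $C(X)\cap J$ would give $\dist_i(X,Y)\leq2+12$, so $C(X)\cap J=\emptyset$. Every earlier entry $X'$ has $\dist_i(X',Y)\leq2$, so $C(X')\cap J\neq\emptyset$. Hence $X$ is selected.
\end{proof}

\subsection{Dynamic programming along the chain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $i<L-2$, an \emph{$i$-alphabet} is the set of letters of a word in $W_j^{S_{i+2},S_i}(V)$, for some $j\leq28k$. The only $(L-2)$-alphabet is the set of all $S_{L-2}$-labels. We run Algorithm~\ref{alg:main}.

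\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\Input{A vertex-weighted graph $G$ of twin-width at most $d$, and an integer $k$.}
\Output{A family of $2^{O_d(k)}$ sets that contains every target.}
Compute a $28k$-chain $S_0,\dots,S_L$\;
$\mathcal F_0\leftarrow\{\{v\}:v\in V\}$\;
\For{$i=0\to L-2$}{
  $\mathcal F_{i+1}\leftarrow\emptyset$\;
  \For{every $i$-alphabet $\Sigma$}{
    $\mathcal U\leftarrow\{\emptyset\}$\;
    \For{$h=1\to k$}{
      $\mathcal X\leftarrow\mathcal U\cup\{X\cup X':X\in\mathcal U,\ X'\in\mathcal F_i,\ X\cup X'\text{ is a $\Sigma$-set}\}$\;
      $\mathcal U\leftarrow\prune_{i,\Sigma}(\mathcal X)$\;
    }
    $\mathcal F_{i+1}\leftarrow\mathcal F_{i+1}\cup\mathcal U$\;
  }
}
\Return{$\mathcal F_{L-1}$}\;
\caption{\texttt{Targets}}
\label{alg:main}
\end{algorithm}

\medskip
\textbf{Correctness.}
Fix a target $X^*$. Its \emph{$i$-components} are the connected components of the graph on $X^*$ that joins $x$ and $x'$ when $\dist_i(x,x')\leq14$. The $i$-pieces are exactly the unions of $i$-components. We show by induction that $\mathcal F_i$ contains all $i$-components, for $i\leq L-2$. This holds for $i=0$, because $O_1$ has no edges.

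Assume it for $i$, and fix an $i$-alphabet $\Sigma$. By Lemma~\ref{lem:prune} and induction on $h$, after round $h$ the family $\mathcal U$ contains every $\Sigma$-set that is a union of at most $h$ $i$-components. So $\mathcal F_{i+1}$ contains every $i$-piece that is a $\Sigma$-set.

Suppose that $i<L-2$, and let $X$ be an $(i+1)$-component. It is an $i$-piece, since $O_{i+1}\subseteq O_{i+2}$. Going around a spanning tree of the component gives a walk in $O_{i+2}$ that visits all of $X$ and has at most $28k$ edges. So $X$ is a $\Sigma$-set for some $i$-alphabet, and $X\in\mathcal F_{i+1}$. This completes the induction.

For $i=L-2$, the set $X^*$ itself is an $i$-piece and a $\Sigma$-set. Hence $X^*\in\mathcal F_{L-1}$. We output this family for (a), and its lightest dominating member, if any, for (b).

\medskip
\textbf{Running time.}
By (C2), there are at most $2K^{28k}n$ alphabets for each $i$. Each has $O_d(k)$ letters; for $i=L-2$ this uses (C3) and Lemma~\ref{lem:labels}. The size bound of Lemma~\ref{lem:prune} does not depend on $|\mathcal X|$. Hence $|\mathcal U|=2^{O_d(k)}$ at all times, and $\mathcal F_i$ and $\mathcal X$ have size at most $2^{O_d(k)}n$. The total time is $2^{O_d(k)}n^{O(1)}$. As the last stage has one alphabet, $|\mathcal F_{L-1}|=2^{O_d(k)}$.
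\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For \textsc{Induced Subgraph Isomorphism}, test the pattern for isomorphism with each set given by Theorem~\ref{thm:main}(a), using~\cite{BL}. Independent sets and cliques are special cases, and weights are maximized by negating them. For \textsc{Subgraph Isomorphism}, try all $k!$ bijections to each listed set of size $k$. \textsc{$k$-Dominating Set} is item (b). The two distance problems are \textsc{$k$-Independent Set} in $G^{\leq r-1}$ and \textsc{$k$-Dominating Set} in $G^{\leq r}$. These graphs have twin-width $O_{d,r}(1)$ by Theorem~\ref{thm:fo}.
\end{proof}

The factor $\log k$ was saved by recording which graph a partial solution induces, rather than how the pattern maps to it. The same change works in the algorithm of~\cite{tww3}.

\begin{theorem}\label{thm:linear}
If a $d$-sequence is given, in the input model of Theorem~\ref{thm:old}, the family of Theorem~\ref{thm:main}(a) can be computed in time $2^{O_d(k)}n$.
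\end{theorem}
\begin{proof}
Order $V$ so that all parts are intervals. Let $\mathcal T$ be a set of at most $k$ parts of the current partition that is connected under nearness. Consider the sets $X$ of at most $k$ vertices that meet exactly the parts of $\mathcal T$. The \emph{type} of $X$ consists of the ordered graph $G[X]$, up to isomorphism, and the numbers $|X\cap P|$ for $P\in\mathcal T$. By Theorem~\ref{thm:small} there are $2^{O_d(k)}$ types for each $\mathcal T$. We maintain a lightest set of each type. This is trivial for the singletons, and it gives the answer for $\{V\}$.

When $P$ and $P'$ merge into $P''$, only the $2^{O_d(k)}$ connected sets $\mathcal T$ containing $P''$ are new. Before the merge, a set $X$ as above meets exactly the parts of $(\mathcal T\setminus\{P''\})\cup I$, for some nonempty $I\subseteq\{P,P'\}$. This set of parts has at most $d+2$ components, as each contains $P$, $P'$, or another part near $P''$. Between different components, adjacency and order depend only on the parts. So the types of the restrictions of $X$ to the components determine the type of $X$, and the weights add up. Trying every $I$ and every combination of stored sets takes time $2^{O_d(k)}$ per merge.
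\end{proof}

\section{The dependence on $k$ is optimal}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By the ETH and the Sparsification Lemma~\cite{IPZ}, there is $\delta>0$ such that \textsc{3-SAT} with $m$ clauses cannot be solved in time $O(2^{\delta m})$. Take an instance with variables $z_1,\dots,z_p$, where $p\leq3m$. Split its clauses into $g$ groups of size at most $\lceil m/g\rceil$, for a constant $g$ chosen below. Let $V_i$ be the set of variables of group $i$, and let $\mathcal A_i$ be the set of assignments of $V_i$ that satisfy this group. We may assume that no $\mathcal A_i$ is empty.

For $i\in[g]$ and $t\in[p]$, create a \emph{box} $B_{i,t}$, which is a copy of $\mathcal A_i$. For $t\in[p]$, create a box $B_t$, which is a copy of $\{0,1\}$. The \emph{arrows} are the identity maps $B_{i,t}\to B_{i,t+1}$ and, when $z_t\in V_i$, the maps $B_{i,t}\to B_t$ given by $a\mapsto a(z_t)$. Let $k=(g+1)p$ be the number of boxes. The formula is satisfiable if and only if one can choose an element in each box so that every arrow maps the chosen element to the chosen element.

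In both reductions, each box is a clique. For \textsc{$k$-Independent Set}, for every arrow $f\colon B\to B'$, join each $a\in B$ to $B'\setminus\{f(a)\}$. The independent sets of size $k$ are exactly the consistent choices.

For \textsc{$k$-Dominating Set}, give each box two \emph{guards}, adjacent exactly to that box. For every arrow $f\colon B\to B'$ and every $a\in B$, add a \emph{checker} adjacent exactly to $(B\setminus\{a\})\cup\{f(a)\}$. The guards force a dominating set of size at most $k$ to consist of one vertex per box. The checker of $a$ is then undominated exactly when $a$ is chosen and $f(a)$ is not. So the solutions are again the consistent choices.

\medskip
\textbf{The contraction sequence.}
We treat both graphs together. The \emph{cell} in row $i$ and column $t$ consists of $B_{i,t}$, its guards, and the checkers of the arrows leaving it. Apart from the guards, it is made of at most three copies of $\mathcal A_i$. First merge the two guards of each box, which are twins.

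For cell $(i,t)$, list $V_i$ in the order induced by $z_t,\dots,z_p,z_1,\dots,z_{t-1}$. For $j\geq1$, let $\Pi_j$ divide each copy of $\mathcal A_i$ in this cell according to the values of the first $\min(j,|V_i|)$ variables of the list. The remaining parts of $\Pi_j$ are the pairs of guards and the single vertices of the boxes $B_t$. These remaining parts are near no other part, because $z_t$ comes first in the list whenever $z_t\in V_i$.

Two other parts can be near only if they lie in the same row, in equal or consecutive columns, and contain copies of a common assignment. The sets of variables used in consecutive columns differ by at most one exchange. So a part shares assignments with at most two parts in each of at most nine copies, and $\Pi_j$ is an $18$-partition. Each of its parts is a union of at most two parts of $\Pi_{j+1}$. We can therefore go from $\Pi_p$, our current partition, down to $\Pi_1$ through $36$-partitions.

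In $\Pi_1$, each cell has at most seven parts. Now process the rows in order, merging the parts of cell $(i,t)$ one at a time into a single part $R_t$ per column. There are no edges between different rows, so later rows are unaffected. While row $i$ is processed, $R_t$ and the parts of cell $(i,t)$ can be near only the vertices of $B_t$, the parts $R_{t'}$, and the parts of the cells $(i,t')$, where $|t-t'|\leq1$. These are at most $26$ parts. A vertex of $B_t$ can be near only itself and $R_t$. At the end, each column has at most four parts, counting $B_t$ and its guards, and edges join only equal or consecutive columns. Merge each column into one part, and then merge the columns from left to right. This gives a $35$-sequence.

\medskip
\textbf{Running time.}
The graphs have $n=O(gm\,8^{m/g})$ vertices, and the construction takes time polynomial in this bound. We may assume that $c$ exceeds the degree of that polynomial. Choose $g\geq9c/\delta$ and $\varepsilon=\delta/(9(g+1))$. An algorithm running in time $O(2^{\varepsilon k}n^c)$ would then decide the formula in time $2^{2\delta m/3}m^{O_c(1)}$, a contradiction.
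\end{proof}

\section{Future work and open questions}\label{sec:open}

\subsection{The dependence on $n$ and $d$}

Theorem~\ref{thm:main} is optimal in $k$, but it is polynomial in $n$ where Theorem~\ref{thm:old} is linear. Our construction recomputes the odd pairs and the words after each repair. Can the repairs be batched, so as to reach time $2^{O_d(k)}(n+|E|)\log^{O(1)}n$? The constants depending on $d$ are also much larger than those of~\cite{tww3}, and we have not tried to reduce them.

\subsection{Non-induced patterns}

\textsc{Subgraph Isomorphism} is the one problem of Theorem~\ref{thm:old} for which we do not reach single-exponential time. By Theorem~\ref{thm:main}(a), it suffices to treat hosts with exactly $k$ vertices. Can one decide in time $2^{O_d(k)}$ whether an arbitrary $k$-vertex graph is a spanning subgraph of a given graph of twin-width at most $d$?

\subsection{Approximating twin-width and merge-width}

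An $\ell$-chain does not certify bounded twin-width, and finding an $f(d)$-sequence in polynomial time remains open. It would also be interesting to extend the repair procedure to inputs of bounded merge-width. This calls for replacements of Lemmas~\ref{lem:balanced} and~\ref{lem:links}, among others, since our analysis relies on every part being near few parts.

\begin{thebibliography}{99}
\small

\bibitem{BL} L.~Babai and E.~M. Luks. Canonical labeling of graphs. In \emph{STOC}, 1983.

\bibitem{BMR} J.~Balab\'an, D.~Mock, and P.~Rossmanith. Solving Partial Dominating Set and related problems using twin-width. arXiv:2504.18218, 2025.

\bibitem{BBD} P.~Berg\'e, \'E.~Bonnet, and H.~D\'epr\'es. Deciding twin-width at most 4 is NP-complete. In \emph{ICALP}, 2022.

\bibitem{Sep} \'E.~Bonnet, S.~Braunfeld, I.~Eleftheriadis, C.~Geniet, N.~M\"ahlmann, M.~Pilipczuk, W.~Przybyszewski, and S.~Toru\'nczyk. Separability properties of monadically dependent graph classes. In \emph{ICALP}, 2025.

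\bibitem{BDD} \'E.~Bonnet, M.~Dumas, and J.~Duron. Independent Set hardness in graphs of bounded twin-width and low-radius merge-width. arXiv:2607.00244, 2026.

\bibitem{tww2} \'E.~Bonnet, C.~Geniet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant. Twin-width II: small classes. \emph{Combinatorial Theory}, 2(2), 2022.

\bibitem{tww3} \'E.~Bonnet, C.~Geniet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant. Twin-width III: Max Independent Set, Min Dominating Set, and Coloring. arXiv:2007.14161, 2020.

\bibitem{tww4} \'E.~Bonnet, U.~Giocanti, P.~Ossona de Mendez, P.~Simon, S.~Thomass\'e, and S.~Toru\'nczyk. Twin-width IV: ordered graphs and matrices. \emph{J. ACM}, 71(3), 2024.

\bibitem{Kernels} \'E.~Bonnet, E.~J. Kim, A.~Reinald, S.~Thomass\'e, and R.~Watrigant. Twin-width and polynomial kernels. arXiv:2107.02882, 2021.

\bibitem{tww1} \'E.~Bonnet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant. Twin-width I: tractable FO model checking. \emph{J. ACM}, 69(1), 2022.

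\bibitem{Variants} K.~Drabik, M.~Dumas, C.~Geniet, J.~Nowakowski, M.~Pilipczuk, and S.~Toru\'nczyk. Variants of merge-width and applications. arXiv:2602.23867, 2026.

\bibitem{DMPT} J.~Dreier, N.~M\"ahlmann, M.~Pilipczuk, and S.~Toru\'nczyk. Monadically dependent graph classes have almost bounded merge-width. arXiv:2611.06804, 2026.

\bibitem{DMT} J.~Dreier, N.~M\"ahlmann, and S.~Toru\'nczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143, 2026.

\bibitem{DT} J.~Dreier and S.~Toru\'nczyk. Merge-width and first-order model checking. In \emph{STOC}, 2025.

\bibitem{FLPS} F.~V. Fomin, D.~Lokshtanov, F.~Panolan, and S.~Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. \emph{J. ACM}, 63(4), 2016.

\bibitem{GR} R.~Ganian and M.~Rocton. Computing twin-width via treedepth and vertex integrity. In \emph{STACS}, 2026.

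\bibitem{HW} D.~Haussler and E.~Welzl. $\varepsilon$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 2, 1987.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.}, 63(4), 2001.

\bibitem{Lov} L.~Lov\'asz. Flats in matroids and geometric graphs. In \emph{Combinatorial Surveys}, Academic Press, 1977.

\bibitem{Marx} D.~Marx. A parameterized view on matroid optimization problems. \emph{Theor. Comput. Sci.}, 410(44), 2009.

\bibitem{Mat} J.~Matou\v{s}ek. Approximations and optimal geometric divide-and-conquer. \emph{J. Comput. Syst. Sci.}, 50(2), 1995.

\end{thebibliography}

\end{document}
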